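# Short proofs of the sharp size estimate for quasiregular Julia sets

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bergweiler showed that the Julia set of a $K$-quasiregular self-map of the Riemann sphere of degree $d>K$ has positive Hausdorff measure for the gauge $(\log 1/t)^{-\log d/\log K}$, and that for $d=2$ this measure can be finite. We give short proofs of both results. The lower bound follows from one inequality relating the multiplicity of the map on a set to the diameter of its image. The examples, which we obtain in every degree, come from a single recursion.

## 1. Introduction

Let $f\colon\overline{\mathbb C}\to\overline{\mathbb C}$ be quasiregular, with degree $d$ larger than its dilatation $K(f)$. Following Sun and Yang [13], the *Julia set* $J(f)$ consists of the points $z$ such that $\bigcup_{n\ge0}f^n(U)$ omits at most two points for every neighbourhood $U$ of $z$. Write $O^-(\xi)=\bigcup_{n\ge0}f^{-n}(\xi)$, and let $E(f)$ be the set of $\xi$ for which $O^-(\xi)$ is finite.

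A quasiregular map $f\colon\mathbb C\to\mathbb C$ is of *polynomial type* if $f(z)\to\infty$ as $z\to\infty$. It then extends to the sphere, and $BO(f)$ denotes the set of points with bounded orbit.

For $1<K<d$ put
$$
s=\frac{\log d}{\log K},\qquad h(t)=\Big(\log\frac1t\Big)^{-s}\quad(0<t<1),\qquad h(0)=0 .
$$
Thus $K^s=d$ and $s>1$. Let $H_h$ be the Hausdorff measure with gauge $h$.

**Theorem A.** *Let $f\colon\overline{\mathbb C}\to\overline{\mathbb C}$ be $K$-quasiregular of degree $d$, where $1<K<d$, and let $\xi\notin E(f)$. Then $\overline{O^-(\xi)}$ and $J(f)$ have positive $H_h$-measure and positive capacity.*

**Theorem B.** *For every integer $d\ge2$ and every $K\in(1,d)$ there is a quasiregular map $f\colon\mathbb C\to\mathbb C$ of polynomial type, with degree $d$ and $K(f)=K$, such that*
$$
H_h(J(f))\le H_h(BO(f))<\infty .
$$
*In particular, $J(f)$ and $BO(f)$ have Hausdorff dimension $0$.*

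### Previous results

Garber [9] proved that Julia sets of rational maps have positive dimension. Fletcher and Nicks [7] extended this to uniformly quasiregular maps. Bergweiler [3] obtained a lower bound with a logarithmic gauge, in all dimensions, when the Julia set does not meet the branch set.

Theorem A and the case $d=2$ of Theorem B are Theorems 1 and 2 of Bergweiler [4]. He notes that iterates give examples of degree $2^k$, and that other degrees could be treated with more effort. The proofs in [4] are the only earlier proofs of these theorems that I know.

### What is new

The contribution is the two proofs. The second covers all degrees with no extra work.

For Theorem A, the proof in [4] selects a tree of preimages by repeatedly pulling back and truncating domains. It shows that these domains stay simply connected, counts them by the Riemann–Hurwitz formula, and needs a further lemma to start the count. We use all preimages and push an arbitrary set forward, so none of these steps is needed. Where $f$ is $m$-to-one, the count of preimages loses a factor $m$, but the Hölder exponent improves from $1/K$ to $m/K$. This gains a factor of about $m^s$ in the gauge, and $s>1$.

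For Theorem B, the proof in [4] interpolates between a polynomial and affine maps and estimates the resulting dilatation. It then defines the map on infinitely many symbolically coded pieces, matches the formulas, and extends over a Cantor set. We keep the idea of nested radial stretches, familiar also from Astala [1], but nest them by the inverse branches of the polynomial itself. This removes the interpolation, the coding and the extension step.

Some other ingredients have classical sources. The measures in Section 2 are those of Brolin [5], Freire–Lopes–Mañé [8] and Lyubich [11]. Lemma 1 is a uniform planar form of Martio's Hölder estimate at a branch point [12, Theorem III.4.7]; see also [3]. The Cantor set in Section 3 is the Julia set of a sequence of polynomials; thin sets of this kind are studied, for example, in [6].

### Standard facts

We use the following textbook facts [10, Chapters I, II and VI].

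* **(F1)** A $K$-quasiregular self-map of the sphere of degree $d$ has the form $R\circ\phi$, where $R$ is rational of degree $d$ and $\phi$ is a $K$-quasiconformal homeomorphism of the sphere. Such a $\phi$ is Hölder continuous with exponent $1/K$ in the chordal metric.
* **(F2)** A homeomorphism that is $K$-quasiconformal off finitely many analytic curves is $K$-quasiconformal. A non-constant uniform limit of $K$-quasiconformal maps is $K$-quasiconformal.

As in [4], we pass from backward orbits to $J(f)$ by the basic theory of Sun and Yang ([13]; see also [2, §5]).

* **(F3)** If $d>K(f)$, then $J(f)\neq\emptyset$, $J(f)\cap E(f)=\emptyset$, and $J(f)=\overline{O^-(\xi)}$ for every $\xi\in J(f)$.

## 2. Proof of Theorem A

We normalize the chordal metric so that the sphere has diameter $1$:
$$
\chi(z,w)=\frac{|z-w|}{\sqrt{(1+|z|^2)(1+|w|^2)}} .
$$
Write $|U|$ for the chordal diameter of $U$. Since $\chi(z,w)\le|z-w|$, lower bounds for $H_h$ in this metric also hold in the Euclidean metric.

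Preimages are always counted with multiplicity. For a non-empty set $U$, let $m(U)\in\{1,\dots,d\}$ be the largest number of preimages under $f$ that a single point has in $U$.

**Lemma 1.** *There is $C>1$ such that $|f(U)|\le C\,|U|^{m(U)/K}$ for every non-empty $U\subset\overline{\mathbb C}$.*

*Proof.* Write $f=R\circ\phi$ as in (F1). Represent points of the sphere by unit vectors in $\mathbb C^2$, so that $\chi(z,w)=|\det(z,w)|$. Represent $R$ by a homogeneous polynomial map $F\colon\mathbb C^2\to\mathbb C^2$ of degree $d$ that vanishes only at $0$. On unit vectors, $\|F\|$ lies between two positive constants.

If $b_1,\dots,b_d$ are the preimages of $w$ under $R$, then factoring a binary form gives
$$
\det(F(z),w)=c\prod_{j=1}^d\det(z,b_j).
$$
By comparison of areas, some $z$ has distance at least $1/(2d)$ from all the $b_j$. Evaluating there shows that $|c|$ is bounded independently of $w$. Hence $\chi(R(z),w)\le C_1\prod_j\chi(z,b_j)$ for all $z$ and $w$. Since $\phi$ is Hölder continuous with exponent $1/K$, it follows that
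$$
\chi(f(z),w)\le C_2\prod_{j=1}^d\chi(z,a_j)^{1/K},
$$
where the $a_j=\phi^{-1}(b_j)$ are the preimages of $w$ under $f$.

Now choose $w$ with $m(U)$ preimages in $U$. For $z\in U$, the corresponding $m(U)$ factors are at most $|U|^{1/K}$ and the others are at most $1$. So $|f(U)|\le 2C_2|U|^{m(U)/K}$. ∎

We absorb the constant $C$ into the gauge. Put $A=C^{K/(K-1)}$ and
$$
g(t)=\Big(\log\frac At\Big)^{-s}\quad(0<t\le1),\qquad g(0)=0 .
$$
With $t=|U|$ and $m=m(U)$, Lemma 1 says that $|f(U)|/A\le(t^m/A)^{1/K}$. Therefore
$$
g(|f(U)|)\le K^s g(t^m)=d\,g(t^m).
$$
For $m\ge2$ we have $g(t^m)/g(t)\to m^{-s}<1/m$ as $t\to0$. So there is $\delta\in(0,1)$ such that $m\,g(t^m)\le g(t)$ for $t\le\delta$ and $1\le m\le d$, the case $m=1$ being trivial. This gives the key inequality
$$
\frac{m(U)}d\;g(|f(U)|)\le g(|U|)\qquad\text{whenever } |U|\le\delta. \tag{1}
$$

Let $\xi\notin E(f)$. The set $O^-(\xi)$ is infinite, and by (F1) the map $f$ has only finitely many critical points. So we can fix a non-critical point $x\in O^-(\xi)$. As $f$ is injective near $x$, we may decrease $\delta$ so that
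$$
m(U)=1\qquad\text{whenever } x\in U \text{ and } |U|\le\delta. \tag{2}
$$
Let $\mu_n$ be the probability measure giving mass $d^{-n}$ to each of the $d^n$ preimages of $x$ under $f^n$.

**Lemma 2.** *Every non-empty set $U$ satisfies $\displaystyle\limsup_{n\to\infty}\mu_n(U)\le g(|U|)/g(\delta)$.*

*Proof.* Put $U_n=f^n(U)$ and
$$
q_n=\prod_{j=0}^{n-1}\frac{m(U_j)}d,\qquad\text{so that}\qquad 1=q_0\ge q_1\ge\dots>0 .
$$
A point has at most $m(U_0)\cdots m(U_{n-1})$ preimages under $f^n$ in $U$. Hence $\mu_n(U)\le q_n$. Also, $\mu_n(U)=0$ unless $x\in U_n$.

Suppose that $|U_k|>\delta$ for some $k$, and take the least such $k$. Applying (1) to $U_0,\dots,U_{k-1}$ gives $q_k\,g(|U_k|)\le g(|U|)$. So for all $n\ge k$,
$$
\mu_n(U)\le q_k\le g(|U|)/g(\delta).
$$

Otherwise $|U_n|\le\delta$ for all $n$. By (2), $q_{n+1}=q_n/d\le q_n/2$ whenever $x\in U_n$. Hence $\mu_n(U)\le2(q_n-q_{n+1})$ for every $n$. This tends to $0$ because $(q_n)$ converges. ∎

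Let $\mu$ be a weak limit of a subsequence of $(\mu_n)$. It is a probability measure on $X=\overline{O^-(\xi)}$, and Lemma 2 gives $\mu(U)\le g(|U|)/g(\delta)$ for open sets $U$. A closed chordal disc $D(z,t)$ lies in an open set of diameter at most $4t$, and $g(4t)/h(t)\to1$ as $t\to0$. Thus there is a constant $M$ such that
$$
\mu(D(z,t))\le M\,h(t)\qquad(z\in\overline{\mathbb C},\ 0\le t<1). \tag{3}
$$

If $X$ is covered by countably many sets $V_i$ of diameter less than $1$, then (3) gives $1\le M\sum_i h(|V_i|)$. Hence $H_h(X)\ge1/M>0$.

Moreover, for every $z$,
$$
\int\log\frac1{\chi(z,w)}\,d\mu(w)=\int_0^\infty\mu\big(D(z,e^{-u})\big)\,du\le1+\frac M{s-1}.
$$
So $\mu$ has finite logarithmic energy, and $X$ has positive logarithmic capacity. In dimension two this is equivalent to having positive conformal capacity, the notion used in [4].

Finally, by (F3) we may take $\xi\in J(f)$, and then $X=J(f)$. This proves Theorem A. ∎

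**Remark 1.** If $K(f)=1$, Theorem A applies with every $K\in(1,d)$. The proof also gives Garber's theorem, which [4] quotes for this case. Use Lemma 1 with $K=1$, and take $g(t)=t^\alpha$ with $C^\alpha=d$. Then (1) holds for small $\delta$, and the rest of the argument gives $\dim X\ge\alpha$.

**Remark 2.** The last step in [4, §3] uses that an iterate of $f$ is injective on the selected preimages lying in a small disc. I do not see how to justify this when the disc contains a critical point. The proof above needs no such statement, because (1) allows $m(U)>1$.

## 3. Proof of Theorem B

In this section distances are Euclidean. Let $\Delta$ be the closed unit disc, and put
$$
P(z)=4z^d-2,\qquad r_n=\exp(-K^n)\quad(n\ge0).
$$
Then $r_{n+1}=r_n^K$, $r_n<\frac12$ and $h(r_n)=d^{-n}$.

The inverse branches
$$
\beta_j(w)=e^{2\pi ij/d}\Big(\frac{w+2}4\Big)^{1/d},\qquad j=1,\dots,d,
$$
of $P$ are conformal on $\{|w|<2\}$. They map $\Delta$ onto pairwise disjoint subsets of the interior of $\Delta$. They are $1$-Lipschitz on $\Delta$, since there $|\beta_j'(w)|=|\beta_j(w)|/(d|w+2|)\le1$.

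### The map

Let $\mathcal Q$ be the set of $K$-quasiconformal homeomorphisms of $\mathbb C$ that are the identity on $\{|z|\ge1\}$. Each of them maps $\Delta$ onto itself. In the uniform distance $\mathcal Q$ is bounded, and it is complete by (F2).

For $\phi\in\mathcal Q$, define its lift $\widehat\phi$ to be $\beta_j\circ\phi\circ\beta_j^{-1}$ on each $\beta_j(\Delta)$, and the identity elsewhere. Then define
$$
(T_n\phi)(z)=
\begin{cases}
z, & |z|\ge1,\\
z\,|z|^{1/K-1}, & r_{n+1}\le|z|\le1,\\
r_n\,\widehat\phi(z/r_{n+1}), & |z|\le r_{n+1}.
\end{cases}
$$
The pieces of $\widehat\phi$ fit together because $\phi$ is the identity on $\partial\Delta$. The pieces of $T_n\phi$ fit together because $r_{n+1}^{1/K}=r_n$. The radial stretch in the middle line has dilatation exactly $K$. So by (F2), both $\widehat\phi$ and $T_n\phi$ belong to $\mathcal Q$, and $K(T_n\phi)=K$.

Since the $\beta_j$ are $1$-Lipschitz, $T_n$ has Lipschitz constant at most $r_n<\frac12$ on $\mathcal Q$. Therefore the limits
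$$
\phi_n=\lim_{N\to\infty}T_nT_{n+1}\cdots T_N(\mathrm{id})
$$
exist in $\mathcal Q$ and satisfy $\phi_n=T_n\phi_{n+1}$. Our example is
$$
f(z)=\phi_0\big(P(z/r_0)\big).
$$
It is quasiregular of polynomial type, with degree $d$ and $K(f)=K$.

For $|z|>1$ we have $|P(z/r_0)|\ge4|z|-2>2|z|$, and hence $|f(z)|>2|z|$. Thus
$$
BO(f)=\bigcap_{k\ge0}f^{-k}(\Delta).
$$
If $z\in\overline{\mathbb C}\setminus BO(f)$, then there are $k$ and a neighbourhood $U$ of $z$ such that $f^n(U)$ misses $\Delta$ for all $n\ge k$. If $U$ is small, the finitely many earlier images leave infinitely many points of $\Delta$ uncovered. Hence $J(f)\subset BO(f)$.

### The size of $BO(f)$

For $Y\subset\Delta$ write
$$
B_nY=r_nP^{-1}(Y)=\bigcup_{j=1}^d r_n\beta_j(Y)\subset\Delta .
$$
The relation $\phi_n=T_n\phi_{n+1}$ gives $\phi_n(r_{n+1}\beta_j(w))=r_n\beta_j(\phi_{n+1}(w))$ for $w\in\Delta$. So
$$
\phi_n(B_{n+1}Y)=B_n\,\phi_{n+1}(Y).
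$$
Applying this $k$ times and using $\phi_k(\Delta)=\Delta$, we get
$$
\phi_0(B_1\cdots B_k\Delta)=B_0\cdots B_{k-1}\Delta .
$$
Since $f^{-1}(Y)=B_0\,\phi_0^{-1}(Y)$, it follows that $f^{-1}(B_0\cdots B_{k-1}\Delta)=B_0\cdots B_k\Delta$. By induction,
$$
f^{-(k+1)}(\Delta)=B_0B_1\cdots B_k\Delta\qquad(k\ge0).
$$

The right-hand side is a union of $d^{k+1}$ sets, each of diameter at most $2r_0r_1\cdots r_k$. For $k\ge1$ this is at most $r_k$. These sets cover $BO(f)$, and $r_k\to0$. Hence
$$
H_h(J(f))\le H_h(BO(f))\le\liminf_{k\to\infty}d^{k+1}h(r_k)=d<\infty .
$$
Since $t^\alpha=o(h(t))$ as $t\to0$ for every $\alpha>0$, both sets have Hausdorff dimension $0$. This proves Theorem B. ∎

Together, the two theorems show that $0<H_h(J(f))<\infty$ for these maps. So the gauge $h$ is sharp for every degree $d\ge2$ and every $K\in(1,d)$.
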